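\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\age}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\SPP}{\mathsf{SPP}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\ScoNP}{\#{\cdot}\mathsf{coNP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questions}[theorem]{Questions}
\newtheorem{example}[theorem]{Example}

\title[Counting subgraphs up to isomorphism]
{Counting subgraphs up to isomorphism: hereditary classes and
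  combinatorial interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A counting function is said to have a \emph{combinatorial
  interpretation} if it belongs to $\SP$. We consider the number
  $\iota_\CC(G)$ of non-isomorphic induced subgraphs of a graph $G$
  which lie in a fixed hereditary class $\CC$. Unless
  $\NP\subseteq\SPP$, this number has a combinatorial interpretation,
  even a signed one, only in the trivial case where $\CC$ is finite.
  For the numbers of non-isomorphic induced subgraphs, connected
  induced subgraphs, spanning subgraphs and spanning trees, the
  existence of a signed interpretation is equivalent to
  $\NP\subseteq\SPP$. The first two are moreover complete for $\ScoNP$
  under reductions which take a fixed linear combination of at most
  six values. This matches an upper bound of I.~Pak and S.~W.~Zhang.
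\end{abstract}

\maketitle

\section{Presentation}

Graphs are finite and simple. We write $H\leq G$, and say that $H$
\emph{embeds} in $G$, if $H$ is isomorphic to an induced subgraph of
$G$. Isomorphism classes are called \emph{types}. The \emph{age}
$\age(G)$ is the set of types which embed in $G$, the graph with no
vertex included, and the \emph{profile} $\varphi_G(k)$ is the number of
those having $k$ vertices (see~\cite{Fra00}). A class $\CC$ of graphs
is \emph{hereditary} if $H\leq G\in\CC$ implies $H\in\CC$; it is
\emph{finite} if it has finitely many types. We set
\[
  \iota_\CC(G):=|\age(G)\cap\CC|,
\]
and we let $\gamma_\CC(G)$ be the number of non-empty connected members
of $\age(G)\cap\CC$. The index is dropped when $\CC$ is the class of
all graphs. Finally, $\sigma(G)$ and $\tau(G)$ are the numbers of types
of spanning subgraphs and of spanning trees of $G$.

A function is in $\SP$ if it counts strings of polynomial length which
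can be recognized in polynomial time. I.~Pak~\cite{Pak24} advocates
this as the meaning of a \emph{combinatorial interpretation}. Signed
interpretations then correspond to the class $\GapP$ of differences of
two $\SP$ functions. A language is in $\SPP$ if its characteristic
function is in $\GapP$~\cite{FFK94}. If the strings to be counted are
recognized in $\coNP$, one gets the larger class $\ScoNP$.

The functions above count equivalence classes, and it is not clear how
to recognize one representative in each class. This can be done for the
subtrees of a tree, and L.~A.~Goldberg and M.~Jerrum~\cite{GJ00} proved
that $\gamma$, restricted to trees, is $\SP$-complete under Turing
reductions. For arbitrary graphs, counting subgraphs up to isomorphism
is one of the three motivating examples of I.~Pak and S.~W.~Zhang, who
obtain the following.

\begin{theorem}[{\cite[Section~5.2, Theorems~5.2 and~5.5]{PZ26}}]
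  \label{theorem.PZ}
  The function $\gamma$ is in $\ScoNP$. The number of vertex sets
  inducing a Hamiltonian graph is in $\GapP$ if and only if
  $\NP\subseteq\SPP$. If the number of types of induced Hamiltonian
  subgraphs is in $\SP$, then $\NP=\UP$.
\end{theorem}

Both collapses are conjectured not to occur (see
\cite[Section~1.4]{PZ26}). These two lower bounds concern a property
which is itself $\NP$-complete. They do not apply to $\gamma$, for
which Pak and Zhang point out that a polynomial algorithm for graph
isomorphism would not improve their upper bound
\cite[Remark~5.1]{PZ26}. One is left with:

\begin{questions}\label{questions}
  \mbox{}
  \begin{enumerate}
  \item Do $\iota$, $\gamma$, $\sigma$ and $\tau$ have combinatorial
    interpretations, possibly signed?
  \item For which hereditary classes does $\iota_\CC$ have one?
  \item Is $\ScoNP$ the right class for $\iota$ and $\gamma$?
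  \end{enumerate}
\end{questions}

\begin{remark}
  Turing reductions are too coarse for these questions, since every
  function of $\ScoNP$ can be computed with a single call to a $\SP$
  oracle~\cite{TW92}. Some complexity assumption is also unavoidable:
  if $\PT=\NP$, the four functions are in $\SP$.
\end{remark}

We answer the first two questions under the assumption
$\NP\not\subseteq\SPP$ of Theorem~\ref{theorem.PZ}, and show that this
is exactly the assumption required for signed interpretations. The main
result is a dichotomy over all hereditary classes, of the kind that
J.~M.~Lewis and M.~Yannakakis~\cite{LY80} established for vertex
deletion problems.

\begin{theorem}\label{theorem.dichotomy}
  Let $\CC$ be a hereditary class of graphs.
  \begin{enumerate}[(i)]
  \item If $\CC$ is finite, $\iota_\CC$ is computable in polynomial
    time.
  \item If $\CC$ is infinite and $\iota_\CC$ is in $\GapP$, in
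    particular if it is in $\SP$, then $\NP\subseteq\SPP$.
  \item If $\NP\subseteq\SPP$ and membership in $\CC$ is decidable in
    $\PT^{\NP}$, then $\iota_\CC$ is in $\GapP$.
  \end{enumerate}
  The same holds for $\gamma_\CC$, the words finite and infinite then
  referring to the connected members of $\CC$.
\end{theorem}

In (ii), nothing is assumed on the way $\CC$ is described; it need not
even be decidable. The statement covers for instance forests, planar
graphs, chordal graphs and perfect graphs, for which the labelled count
is plainly in $\SP$.

\begin{theorem}\label{theorem.four}
  Each of the functions $\iota$, $\gamma$, $\sigma$, $\tau$ and
  $(G,k)\mapsto\varphi_G(k)$ is in $\GapP$ if and only if
  $\NP\subseteq\SPP$.
\end{theorem}

The third question has an unconditional answer. Up to a term computable
in polynomial time, every function of $\ScoNP$ is a difference of two
values of $\gamma$, and also a fixed integer combination of six values
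of $\iota$ (cf. Theorem~\ref{theorem.complete}).

Like Pak and Zhang, we reach $\SPP$ by writing the characteristic
function of an $\NP$-complete language as a signed sum. The difficulty
here is to cancel exponentially many types, knowing neither which of
them occur in the input nor which of them lie in $\CC$. We do this by
surrounding the input with large blocks of twin vertices, and taking a
finite difference with respect to the sizes of all the blocks (cf.
Lemma~\ref{lemma.cancel}).

\section{Counting functions which express $\NP$}

We write $[\mathcal P]$ for the truth value, $0$ or $1$, of a statement
$\mathcal P$. The disjoint union of two graphs is $G\oplus H$. Their
join $G\vee H$ is obtained from it by adding all edges between $G$ and
$H$. The path and the cycle on $n$ vertices are $P_n$ and $C_n$, and
$\alpha(G)$ is the independence number of $G$.

An integer valued function $\Psi$ on graphs \emph{expresses $\NP$} if,
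for some $\NP$-complete language $\Lambda$, one can compute from a
string $x$, in polynomial time, integers $c_0,\dots,c_s$ and graphs
$G_1,\dots,G_s$ such that
\[
  [x\in\Lambda]=c_0+c_1\Psi(G_1)+\dots+c_s\Psi(G_s).
\]
The same is then true of every language in $\NP$.

\begin{lemma}\label{lemma.criterion}
  \mbox{}
  \begin{enumerate}[(i)]
  \item If $\Psi$ expresses $\NP$ and is in $\GapP$, then
    $\NP\subseteq\SPP$.
  \item If $\NP\subseteq\SPP$, then $\sigma$, $\tau$ and the profile
    are in $\GapP$, and so are $\iota_\CC$ and $\gamma_\CC$ for every
    class $\CC$ decidable in $\PT^{\NP}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use two facts from~\cite{FFK94}. First, $\GapP$ contains the
  integer functions computable in polynomial time, and is closed under
  polynomial time changes of the argument, products, and uniform sums.
  This gives (i). Second, $\GapP^{\SPP}=\GapP$. As in
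  \cite[Lemma~4.3]{PZ26}, each function in (ii) counts the sets of
  vertices, or of edges, which have the required property and are
  lexicographically first among those giving the same type. This can be
  tested with an $\NP$ oracle. Hence the function is in
  $\SP^{\NP}\subseteq\GapP^{\SPP}=\GapP$.
\end{proof}

The $\NP$-complete problems that we need are standard~\cite{GJ79}: the
existence of a clique, an independent set or an induced path of given
size; of a Hamiltonian path with one or two prescribed ends; and of a
$K_{t,t}$ in a bipartite graph (for this last one, see
also~\cite{Joh87}).

\subsection{Some examples}

\begin{example}[Connected subgraphs]\label{example.connected}
  Let $\CC$ be hereditary, with infinitely many connected types. A
  large connected graph has a large induced clique, star or path
  \cite[Proposition~9.4.1]{Die17}. So $\CC$ contains $H_k$ for all $k$,
  where $(H_k)$ is one of the sequences $(K_k)$, $(K_{1,k})$, $(P_k)$.
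  Deciding whether $H_k\leq G$ is $\NP$-complete; for stars, note that
  $K_{1,k}\leq K_1\vee G$ if and only if $\alpha(G)\geq k$, when
  $k\geq2$. The connected types of $\age(H_k)$ are $H_k$ and those of
  $\age(H_{k-1})$. Therefore
  \[
    [H_k\leq G]=1+\gamma_\CC(G\oplus H_{k-1})-\gamma_\CC(G\oplus H_k),
  \]
  and $\gamma_\CC$ expresses $\NP$. Supplying the unwanted types by
  additional pieces is a device of \cite[Theorem~5.5]{PZ26}.
\end{example}

For the next example, observe that if $\mathcal X$ and $\mathcal Y$ are
finite sets, the number of unordered pairs $\{x,y\}$ with
$x\in\mathcal X$ and $y\in\mathcal Y$, equality being allowed, is
\begin{equation}\label{eq.pairs}
  |\mathcal X|\,|\mathcal Y|-\binom{|\mathcal X\cap\mathcal Y|}{2}.
\end{equation}

\begin{example}[Spanning trees]\label{example.trees}
  Let $G$ be a connected graph on $n\geq4$ vertices, and let $s$ be one
  of them. For $a,b\geq n$, build a graph $X(a,b)$ from an edge
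  $r_1r_2$ as follows. Attach $a$ pendant vertices to $r_1$ and $b$ to
  $r_2$. Link each $r_i$ by one edge to a triangle of its own. Link
  $r_1$ by one edge to the vertex $s$ of $G$, and $r_2$ by one edge to
  an end of a path $P_n$.

  In a spanning tree of $X(a,b)$, the vertices $r_1$ and $r_2$ have
  degrees $a+3$ and $b+3$, and all other degrees are at most $n$. So an
  isomorphism of spanning trees preserves or exchanges the two halves
  rooted at $r_1$ and $r_2$, and it can exchange them only if $a=b$.
  Within a half, the branches at the root have $1$, $3$ or $n$
  vertices. A rooted triangle has two types of rooted spanning trees.
  Thus there are $2$ types for the second half and $2u$ for the first,
  where $u$ is the number of types of spanning trees of $G$ rooted at
  $s$.

  Let $\chi$ be $1$ if $G$ has a Hamiltonian path starting at $s$, and
  $0$ otherwise. For $a=b$ the two halves have $2\chi$ types in common.
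  By~\eqref{eq.pairs},
  \[
    \tau(X(n,n+1))-\tau(X(n,n))
    =4u-\Bigl(4u-\binom{2\chi}{2}\Bigr)=\chi .
  \]
  Hence $\tau$ expresses $\NP$.
\end{example}

\begin{example}[Spanning subgraphs]\label{example.spanning}
  Let $G$ have $N\geq3$ vertices. The types of spanning subgraphs of
  $G\oplus C_N$ are those of $G\oplus P_N$, together with the
  $\sigma(G)$ types $A\oplus C_N$, where $A$ is a spanning subgraph of
  $G$. If $A\oplus C_N$ is also in the first family, then its cycle
  $C_N$ fills $G$, and $A$ is a spanning subgraph of $P_N$. Conversely,
  if $G$ is Hamiltonian, each spanning subgraph $A$ of $P_N$ gives a
  type common to both families. Since $\sigma(P_N)$ is the number
  $p(N)$ of partitions of $N$, we get
  \begin{equation}\label{eq.spanning}
    \sigma(G)+\sigma(G\oplus P_N)-\sigma(G\oplus C_N)
    =p(N)\,[G\text{ is Hamiltonian}].
  \end{equation}

  It remains to remove the factor $p(N)$. Let $G_0$ have $n\geq2$
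  vertices, among which $s\neq t$. For $N>n$, let $G_N$ be obtained by
  linking $s$ to $t$ by a path with $N-n$ new inner vertices. Then
  $G_N$ is Hamiltonian if and only if $G_0$ has a Hamiltonian path from
  $s$ to $t$. Put $g_j:=j(3j-1)/2$ for $j\in\Z$. Euler's pentagonal
  recurrence, taken at $g_n$, reads
  \[
    1=\sum_{|j|<n}(-1)^{n+j+1}\,p(g_n-g_j),
  \]
  and all the arguments $g_n-g_j$ lie between $2n-1$ and $g_n$. Adding
  the identities~\eqref{eq.spanning} for the graphs $G_{g_n-g_j}$, with
  these signs, shows that $\sigma$ expresses $\NP$.
\end{example}

\section{Hereditary classes}

\begin{theorem}\label{theorem.express}
  For every infinite hereditary class $\CC$, the function $\iota_\CC$
  expresses $\NP$.
\end{theorem}

By Ramsey's theorem, $\CC$ contains all edgeless graphs or all complete
graphs. Replacing both $G$ and the members of $\CC$ by their
complements does not change $\iota_\CC(G)$. So we assume from now on
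that \emph{$\CC$ contains all edgeless graphs}, and we distinguish two
cases.

\subsection{Classes containing all bipartite graphs}

A set of vertices of $G$ is \emph{dominating} if every vertex outside
it has a neighbour in it.

\begin{lemma}\label{lemma.exchange}
  Let $Q$ be a connected graph whose vertex-deleted subgraphs are all
  isomorphic to the same graph $Q^-$. If every induced copy of $Q$ in
  $G$ is dominating, then
  \[
    \iota(G)+\iota(G\oplus Q^-)-\iota(G\oplus Q)=\iota(Q^-)\,[Q\leq G].
  \]
\end{lemma}
\begin{proof}
  The age of $G\oplus Q$ is the union of $\age(G\oplus Q^-)$ and of
  $\{A\oplus Q: A\in\age(G)\}$. The second set has $\iota(G)$ elements,
  by uniqueness of the decomposition into connected components. So the
  left hand side is the size of the intersection of the two sets.

  An embedding of $A\oplus Q$ in $G\oplus Q^-$ sends $Q$ into $G$,
  because $Q$ is connected and larger than $Q^-$. This copy of $Q$ is
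  dominating, so $A$ is sent into $Q^-$. Conversely, if $Q\leq G$ and
  $A\leq Q^-$, then $A\leq G$ and $A\oplus Q$ belongs to both sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.express} when $\CC$
  contains all bipartite graphs]
  Let $G_0$ be a bipartite graph on $g$ vertices, with given sides, and
  let $1\leq t\leq g$. For $N\geq g$, form $G_N$ by adding $N$ new
  vertices to each side, each of them adjacent to the whole opposite
  side, new vertices included. Put $k:=N+t$. Then $K_{k,k}\leq G_N$ if
  and only if $K_{t,t}\leq G_0$. Since $k>g$, a copy of $K_{k,k}$ in
  $G_N$ contains a new vertex on each side, hence is dominating.

  The age of $K_{k,k-1}$ consists of the $K_{a,b}$ with
  $0\leq a\leq b\leq k$ and $(a,b)\neq(k,k)$. By
  Lemma~\ref{lemma.exchange},
  \[
    \iota(G_N)+\iota(G_N\oplus K_{k,k-1})-\iota(G_N\oplus K_{k,k})
    =\Bigl(\binom{k+2}{2}-1\Bigr)[K_{t,t}\leq G_0].
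  \]
  Add these identities for $N=g,\,g+1,\,g+2$, with coefficients
  $1,-2,1$. The right hand side becomes $[K_{t,t}\leq G_0]$. All the
  graphs on the left are bipartite, so $\iota$ and $\iota_\CC$ agree on
  them.
\end{proof}

\subsection{Classes omitting a bipartite graph}

We first choose a convenient omitted graph. There is a connected
bipartite graph $F\notin\CC$, with sides $L$ and $R$, such that
\begin{equation}\label{eq.splits}
  \text{every vertex of $L$ has a neighbour and a non-neighbour in $R$.}
\end{equation}
Indeed, start from an omitted bipartite graph with sides $L_0$, $R_0$.
Add vertices $a,c$ to $L_0$ and $b,d,e$ to $R_0$; link $a$ to all of
$R_0$ and $b$ to all of $L_0$; and add the edges $ab$, $bc$, $cd$,
$ae$. The result is not in $\CC$, by heredity. The graph $F$ is now
fixed. We put $V:=L\cup R$, $l:=|L|$, $r:=|R|$ and $q:=l+r$, and we fix
$u_0\in L$ and $v_0\in R$.

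Let $e_1,\dots,e_m$ be the edges of $F$. For $S\subseteq V$, set
\[
  w(S):=\sum_{j=1}^m 3^j\,|S\cap e_j| .
\]
Thus $w(S)=\sum_{v\in S}w(v)$, and each $w(v):=w(\{v\})$ is a positive
integer.

\begin{lemma}\label{lemma.weights}
  \mbox{}
  \begin{enumerate}[(i)]
  \item $w(S)=w(S')$ if and only if $S=S'$ or $\{S,S'\}=\{L,R\}$.
  \item If $I$ is an independent set of $F$ other than $L$ and $R$,
    then $w(I)<w(L)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By uniqueness of expansions in base $3$, the equality $w(S)=w(S')$
  means that the function $\mathbf 1_S-\mathbf 1_{S'}$ takes opposite
  values at the two ends of each edge. As $F$ is connected, this
  function is then $0$ or $\pm(\mathbf 1_L-\mathbf 1_R)$. This gives
  (i). An independent set meets each edge at most once, and $L$ meets
  each edge exactly once; so (ii) follows from (i).
\end{proof}

Let $G$ be a graph on $g\geq1$ vertices and let $0\leq k\leq g+r$. Set
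\[
  E:=2(g+q),\qquad D:=(q+2)E .
\]
For $T\subseteq V$ we define a graph $Z_T=Z_T(G,k)$. Replace each
$v\in V$ by an independent \emph{block} $B_v$ with
\[
  |B_v|=D\,w(v)+k\,[v=v_0]-[v\in T],
\]
and each edge $uv$ of $F$ by all the edges between $B_u$ and $B_v$.
Then add a copy of $G$, and link each of its vertices to all the
vertices of the blocks $B_v$ such that $v$ is adjacent to $u_0$. The
graph $Z_T$ has $O(g)$ vertices.

Two vertices of a graph are \emph{twins} if they have the same set of
neighbours. This is an equivalence relation, and twins are not
adjacent. The blocks of $Z_T$ consist of twins; together with the
vertices of $G$, they form a monomorphic decomposition in the sense of
M.~Pouzet and N.~M.~Thi\'ery~\cite{PT06}. We use their technique of
comparing the traces of a substructure on the blocks with an intrinsic
decomposition of that substructure, here its partition into twin
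classes. It shows that only edgeless graphs survive the alternating sum
over $T$.

\begin{lemma}\label{lemma.cancel}
  If $H\in\CC$ has at least one edge, then
  \[
    \sum_{T\subseteq V}(-1)^{|T|}\,[H\leq Z_T]=0 .
  \]
\end{lemma}
\begin{proof}
  If there is $v\in V$ such that $[H\leq Z_T]=[H\leq Z_{T\cup\{v\}}]$
  for all $T\subseteq V\setminus\{v\}$, the terms cancel in pairs.
  Suppose that there is none. Since $Z_{T\cup\{v\}}\leq Z_T$, we may
  choose for each $v\in V$ a set $T_v\subseteq V\setminus\{v\}$ and an
  embedding $\theta_v$ of $H$ in $Z_{T_v}$, such that $H$ does not
  embed in $Z_{T_v\cup\{v\}}$. In other words, every embedding of $H$
  in $Z_{T_v}$ covers $B_v$.

  The vertices that $\theta_v$ sends to $B_v$ are twins in $H$. Let
  $X_v$ be the twin class of $H$ containing them, and let $S_v$ be the
  set of $u\in V$ such that $\theta_v(X_v)$ meets the block $B_u$ of
  $Z_{T_v}$. Note that $v\in S_v$.

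  \smallskip
  {\bf Claim 1.} {\it The set $\theta_v(X_v)$ contains $B_u$ for every
  $u\in S_v$. Consequently $|X_v|$ differs from $D\,w(S_v)$ by at most
  $E$.}

  {\bf Proof of Claim 1.} Let $u\in S_v$, and let $x'\in X_v$ be sent
  to $B_u$. Any vertex of $H$ sent to $B_u$ is a twin of $x'$, hence
  lies in $X_v$. So it suffices to see that $B_u$ is covered by
  $\theta_v$. Assume that $y\in B_u$ is not in the image; then
  $u\neq v$. Take a vertex $x$ sent to $B_v$, and send it to $y$
  instead. Since $x,x'$ are twins in $H$ and $y,\theta_v(x')$ are twins
  in $Z_{T_v}$, this is again an embedding. It does not cover $B_v$, a
  contradiction.

  Thus $\theta_v(X_v)$ consists of the blocks indexed by $S_v$ and of
  at most $g$ other vertices. This gives
  $-q\leq |X_v|-D\,w(S_v)\leq g+k\leq E$.

  \smallskip
  {\bf Claim 2.} {\it $S_v\neq R$.}

  {\bf Proof of Claim 2.} Otherwise $\theta_v(X_v)$ meets every block
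  indexed by $R$. By~\eqref{eq.splits}, a vertex of $Z_{T_v}$ outside
  these blocks is adjacent to all of one of them and to none of
  another. Such a vertex cannot be in the image of $\theta_v$, as it
  would distinguish two twins of $H$. So $H$ is sent into the blocks
  indexed by $R$, and has no edge, contrary to the hypothesis.

  \smallskip
  {\bf Claim 3.} {\it If $X_v=X_{v'}$, then $S_v=S_{v'}$.}

  {\bf Proof of Claim 3.} By Claim~1,
  $D\,|w(S_v)-w(S_{v'})|\leq2E<D$. Hence $w(S_v)=w(S_{v'})$, and we
  apply Lemma~\ref{lemma.weights}~(i) and Claim~2.

  \smallskip
  Choose $V'\subseteq V$ so that the classes $X_v$, $v\in V'$, are the
  classes $X_v$, $v\in V$, without repetition. By Claim~3, the sets
  $S_v$, $v\in V'$, cover $V$. Distinct twin classes being disjoint,
  Claim~1 shows that $H$ has at least
  \[
    \sum_{v\in V'}\bigl(D\,w(S_v)-E\bigr)\geq D\,w(V)-qE
  \]
  vertices. On the other hand $F\not\leq H$, because $H\in\CC$. So an
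  embedding of $H$ in any $Z_T$ misses some block altogether, and $H$
  has at most
  \[
    D\,(w(V)-1)+g+k\leq D\,w(V)-(q+1)E
  \]
  vertices. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.express} when $\CC$ omits a
  bipartite graph]
  Put $\alpha:=\alpha(G)$ and
  \[
    M(k):=\sum_{T\subseteq V}(-1)^{|T|}\,\iota_\CC(Z_T(G,k)).
  \]
  The graph $Z_T$ has $\alpha(Z_T)+1$ edgeless types, all of them in
  $\CC$. By Lemma~\ref{lemma.cancel},
  $M(k)=\sum_T(-1)^{|T|}\alpha(Z_T)$.

  The number $\alpha(Z_T)$ is the maximum, over the independent sets
  $I$ of $F$, of $\sum_{v\in I}|B_v|+\alpha\,[u_0\in I]$. By
  Lemma~\ref{lemma.weights}~(ii), and since $D>g+k+q$, this maximum is
  reached at $L$ or at $R$. With $i:=|T\cap L|$ and $j:=|T\cap R|$, we
  get
  \[
    \alpha(Z_T)=D\,w(L)+k-j+\max(\alpha-k-i+j,\,0).
  \]
  The first three terms do not depend on $i$, so they cancel in the
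  alternating sum. Write $\langle z^d\rangle$ for the coefficient of
  $z^d$ in a formal Laurent series. As
  $\max(d,0)=\langle z^d\rangle\,z/(1-z)^2$, we obtain
  \[
    M(k)=\langle z^{\alpha-k}\rangle\,
         \frac{z\,(1-z)^l(1-z^{-1})^r}{(1-z)^2}
        =(-1)^r\,\langle z^{\alpha-k+r-1}\rangle\,(1-z)^{q-2}.
  \]
  Now the product of $(1-z)^{q-2}$ by
  $(1-z)^{-(q-1)}=\sum_{j\geq0}\binom{j+q-2}{j}z^j$ is $1/(1-z)$.
  Taking the coefficient of $z^{\alpha-t}$, for $1\leq t\leq g$, gives
  \[
    [\alpha(G)\geq t]
    =(-1)^r\sum_{j=0}^{g-t}\binom{j+q-2}{j}\,M(t+r-1+j).
  \]
  All the arguments of $M$ lie between $0$ and $g+r$. Since $F$ is
  fixed, the right hand side is a combination of $O(g)$ values of
  $\iota_\CC$, and it can be written down in polynomial time.
\end{proof}

\subsection{Consequences and problems}

\begin{proof}[Proof of Theorems~\ref{theorem.dichotomy}
  and~\ref{theorem.four}]
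  If only finitely many types are to be counted, the presence of each
  is tested by exhaustive search in polynomial time. This is
  Theorem~\ref{theorem.dichotomy}~(i). Part (ii) follows from
  Lemma~\ref{lemma.criterion}~(i), with Theorem~\ref{theorem.express}
  for $\iota_\CC$ and Example~\ref{example.connected} for
  $\gamma_\CC$. Part (iii) is contained in
  Lemma~\ref{lemma.criterion}~(ii).

  This proves Theorem~\ref{theorem.four} for $\iota$ and $\gamma$. For
  $\tau$ and $\sigma$, apply Lemma~\ref{lemma.criterion} with
  Examples~\ref{example.trees} and~\ref{example.spanning}. Finally, if
  the profile is in $\GapP$, then so is $\iota(G)=\sum_k\varphi_G(k)$;
  the converse is again Lemma~\ref{lemma.criterion}~(ii).
\end{proof}

For membership in $\SP$, our results give a necessary condition, not an
equivalence.

\begin{problem}
  Does $\iota\in\SP$, or $\gamma\in\SP$, imply $\NP=\UP$?
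\end{problem}

\begin{problem}
  Does Theorem~\ref{theorem.express} extend to hereditary classes of
  relational structures, for any finite signature containing a symbol
  of arity at least two?
\end{problem}

\section{Comparing two ages}

Counting lexicographically first vertex sets places both $\gamma$ and
$\iota$ in $\ScoNP$ \cite[Lemma~4.3]{PZ26}. We show that they are
complete for this class.

\begin{theorem}\label{theorem.complete}
  Let $f\in\ScoNP$. From a string $x$ one can compute in polynomial
  time an integer $h$ and graphs $G,G',G_1,\dots,G_6$ such that
  \begin{align*}
    f(x)&=h+\gamma(G)-\gamma(G')\\
        &=h+\iota(G_1)+5\,\iota(G_2)
          -8\bigl(\iota(G_3)-\iota(G_4)\bigr)
          +3\bigl(\iota(G_5)-\iota(G_6)\bigr).
  \end{align*}
\end{theorem}

We first encode $f$ in the difference of two ages, and then measure
this difference by means of $\iota$.

\subsection{The difference of two ages}

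\begin{proposition}\label{proposition.difference}
  Let $\Phi(y,y')$ be a $3$-CNF formula, where $y=(y_1,\dots,y_m)$ and
  $m\geq1$. Let $Y$ be the set of $y\in\{0,1\}^m$ such that
  $\Phi(y,y')$ holds for some $y'$. One can construct in polynomial
  time graphs $U$ and $W$ such that $\age(U)\setminus\age(W)$ consists
  of $3^m-|Y|$ types, all of them connected.
\end{proposition}
\begin{proof}
  We start from the usual reduction of satisfiability to the clique
  problem. Let $\Gamma$ be a multipartite graph whose vertices are
  partial assignments. For $i\leq m$, each of the parts numbered $2i-1$
  and $2i$ consists of the two assignments of $y_i$. Each clause gives
  one more part, made of the assignments of its variables which satisfy
  it. There are two last parts, each reduced to the empty assignment.
  Vertices in different parts are adjacent when they are compatible.
  Let $k\geq2m+2$ be the number of parts. A $k$-clique of $\Gamma$
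  determines a value of $y$, and the values so obtained are exactly the
  elements of $Y$.

  Put $e(y):=(y_1,1-y_1,\dots,y_m,1-y_m)$. A vertex in a part numbered
  $j\leq2m$ determines the bit $e(y)_j$; attach $2j+e(y)_j$ pendant
  vertices to it. Let $W_0$ be the resulting graph.

  For a non-decreasing sequence $\lambda\in\N^{2m}$, let $U(\lambda)$
  be a $k$-clique with $\lambda_j$ pendant vertices attached to its
  $j$-th vertex, for $j\leq2m$. This graph has only one $k$-clique, so
  $U(\lambda)\leq U(\mu)$ if and only if $\lambda_j\leq\mu_j$ for all
  $j$. For $z\in\{-1,0,1\}^{2m}$, the sequence $(2j+z_j)_j$ is
  non-decreasing; let $U_z$ be the corresponding graph. We take
  $U:=U_{(1,\dots,1)}$, and we let $W$ be the disjoint union of $W_0$
  and of the following graphs:
  \begin{enumerate}[(a)]
  \item the $k$ graphs obtained from $U$ by deleting a vertex of its
    $k$-clique;
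  \item the $2m$ graphs $U_z$ where one entry of $z$ is $-1$ and the
    others are $1$;
  \item the $m$ graphs $U_z$ where $z_{2i-1}=z_{2i}=0$ for one $i$ and
    the other entries are $1$.
  \end{enumerate}

  Because of (a), a type in $\age(U)\setminus\age(W)$ contains the
  whole clique. So it is connected, and equal to some $U(\lambda)$ with
  $\lambda_j\leq2j+1$ for all $j$. Such a graph embeds in none of the
  graphs (a). It embeds in none of the graphs (b) if and only if it is
  a $U_z$ with $z\in\{0,1\}^{2m}$. It then embeds in none of the graphs
  (c) if and only if each pair $(z_{2i-1},z_{2i})$ contains a $1$. This
  leaves $3^m$ distinct types $U_z$.

  An embedding of one of these in $W_0$ sends its $k$-clique onto a
  $k$-clique of $\Gamma$, which contains both empty assignments. Every
  other vertex of $\Gamma$ is adjacent to these two, so pendant
  vertices must be sent to pendant vertices. Hence $U_z\leq W_0$ if and
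  only if $z\leq e(y)$ entrywise for some $y\in Y$. Each pair in $e(y)$
  contains exactly one $1$, so this means $z=e(y)$. Exactly $|Y|$ of
  the $3^m$ types thus embed in $W$.
\end{proof}

\subsection{The intersection of two ages}

A \emph{coloured graph} is a graph in which some vertices are declared
red. For such a graph $G$, let $\iota^*(G)$ be the number of induced
subgraphs up to isomorphisms which preserve being red and being
non-red.

\begin{lemma}\label{lemma.colour}
  From a coloured graph $G$ one can construct in polynomial time graphs
  $G^+$ and $G^-$ such that $\iota^*(G)=\iota(G^+)-\iota(G^-)$.
\end{lemma}
\begin{proof}
  Let $G$ have $g$ vertices and put $N:=g+5$. To get $G^+$, add a cycle
  $C_N$, link each of its vertices to all the red vertices, and forget
  the colours. To get $G^-$, delete one vertex of this cycle.

  An induced $N$-cycle of $G^+$ has at least five vertices on the added
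  cycle. So it has no red vertex and, being connected, it is the added
  cycle. A subset of $G^+$ which misses a vertex of this cycle gives a
  type of $\age(G^-)$, by rotating the cycle. Thus
  $\age(G^+)\setminus\age(G^-)$ consists of the types of the subsets
  containing the cycle. An isomorphism between two such subsets
  preserves the cycle, hence the set of its outside neighbours, which
  are the red vertices. So two such subsets are isomorphic if and only
  if their traces on $G$ are isomorphic as coloured graphs.
\end{proof}

\begin{lemma}\label{lemma.intersection}
  Let $A$ and $B$ be graphs. For $s\geq1$, let $J_s$ be the coloured
  graph $(A\vee K_s)\oplus(B\vee K_s)$ whose red vertices are those of
  the two copies of $K_s$. Then
  \[
    |\age(A)\cap\age(B)|
    =8\,\iota^*(J_1)-3\,\iota^*(J_2)-5\,\iota(A\oplus B).
  \]
\end{lemma}
\begin{proof}
  Put $c:=|\age(A)\cap\age(B)|$, $\pi:=\iota(A)\iota(B)$ and
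  $u:=\iota(A\oplus B)$. We sort the coloured types of $J_s$ by their
  number of connected components containing a red vertex.

  There are $u$ types with no such component. A type with exactly one
  is given by its number of red vertices, the type of the non-red part
  of that component, and the type of the rest. The last two form an
  arbitrary element of
  $(\age(A)\times\age(B))\cup(\age(B)\times\age(A))$. This gives
  $s(2\pi-c^2)$ types. A type with two such components is an unordered
  pair with one element in $\age(A)\times\{1,\dots,s\}$ and the other
  in $\age(B)\times\{1,\dots,s\}$. By~\eqref{eq.pairs} there are
  $s^2\pi-\binom{sc}{2}$ of them. Hence
  \[
    \iota^*(J_1)=u+3\pi-\frac{3c^2-c}{2},\qquad
    \iota^*(J_2)=u+8\pi-4c^2+c,
  \]
  and $8\,\iota^*(J_1)-3\,\iota^*(J_2)=5u+c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.complete}]
  By the Cook--Levin theorem, one can compute from $x$ a formula $\Phi$
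  as in Proposition~\ref{proposition.difference} with $f(x)=2^m-|Y|$.
  Let $U$ and $W$ be the graphs given by that proposition, and put
  $h:=2^m-3^m$. Then
  \[
    f(x)-h=|\age(U)\setminus\age(W)|=\gamma(W\oplus U)-\gamma(W),
  \]
  the last equality holding because all the types counted are
  connected. The same number is $\iota(U)-|\age(U)\cap\age(W)|$. We
  conclude by applying Lemma~\ref{lemma.intersection} to $U$ and $W$,
  and then Lemma~\ref{lemma.colour} to $J_1$ and $J_2$.
\end{proof}

\end{document}
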